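\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Lsp}{\mathsf{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\si}{\sigma}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\skp}[2]{\langle #1,\,#2\rangle}
\newcommand{\dint}[1]{\,\mathrm{d}#1}
\newcommand{\step}[1]{\emph{\underline{#1}}\,: }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mresult}[theorem]{Main Result}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A short proof of existence and uniqueness\\ for a bilinear convolution eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
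\maketitle

\begin{abstract}
Herrmann and Matthies showed that a convolution eigenvalue problem with a convex bilinear nonlinearity has exactly one even and unimodal eigenfunction for each eigenvalue between the two slopes. We give a short, self-contained proof without spectral theory. Existence comes from one maximization problem, and uniqueness from expanding one square. The kernel need not be smooth. We also determine the behavior at both ends of the eigenvalue range, which had been predicted by formal expansions.
\end{abstract}

\noindent
\begin{minipage}[t]{0.15\textwidth}Keywords:\end{minipage}%
\begin{minipage}[t]{0.8\textwidth}
\emph{nonlinear eigenvalue problems}, \emph{unimodal functions}, \emph{Picone identity}
\end{minipage}

\medskip\noindent
\begin{minipage}[t]{0.15\textwidth}MSC (2020):\end{minipage}%
\begin{minipage}[t]{0.8\textwidth}45G10, 45M05, 47J10\end{minipage}

{\scriptsize\tableofcontents}

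\section{Introduction}\label{sect:intro}

Localized patterns in media with nonlocal interactions often solve an equation of the form
\begin{align}
\label{Eqn:EV}
\si\,u=a\ast f(u)\,,
\end{align}
in which the kernel $a$ and the nonlinearity $f$ are given, while the number $\si$ and the profile $u:\Rset\to\Rset$ are sought. For superlinear $f$, it is usually much harder to count the solutions than to find one. Herrmann and Matthies \cite{HM21} did both for even and unimodal profiles when the graph of $f$ consists of two straight pieces. The purpose of this paper is to give a simpler proof of their theorem. We first recall where the problem comes from and how it has been treated so far.

\paragraph{Lattice waves and the original proof}

For the tent kernel $a(x)=\max\{0,1-\abs{x}\}$, the solutions of \eqref{Eqn:EV} are traveling waves of speed $\sqrt{\si}$ in a Fermi-Pasta-Ulam-Tsingou chain. Variational constructions of such waves can be found in \cite{FW94,Her10}, and other kernels are considered in \cite{HM20}. For the chain with bilinear forces, Truskinovsky and Vainchtein \cite{TV14} computed the waves by Fourier methods.

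The proof in \cite{HM21} truncates the convolution to an interval $[-\xi,\xi]$ and studies the largest eigenvalue $\lambda_\xi$ of the resulting operator on odd functions. A Krein-Rutman theorem is established by means of a cone of continuously differentiable functions. The map $\xi\mapsto\lambda_\xi$ is then shown to be continuous and strictly increasing, and its limits are computed. Finally, this map is inverted and $u$ is rebuilt from the linear eigenfunction.

\paragraph{Related work on aggregation models}

If the first slope of $f$ vanishes, then $\varrho=f(u)$ is a steady state of the equation $\partial_t\varrho=\partial_x\big(\varrho\,\partial_x(\varepsilon\varrho-a\ast\varrho)\big)$ for a suitable $\varepsilon>0$. Bedrossian \cite{Bed11} obtained such states as energy minimizers, using rearrangement and concentration compactness. For smooth kernels, their uniqueness was proven with the Krein-Rutman theorem by Burger, Di Francesco, and Franek \cite{BDF13} on the line and by Kaib \cite{Kai17} in any dimension. Delgadino, Yan, and Yao \cite{DYY22} gave another proof, which also covers higher diffusion exponents and rests on the convexity of the energy along a specially designed interpolation curve. We borrow the energy functional from these papers but do not rely on any of their theorems.

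\paragraph{Assumptions and results}

We write $r_+:=\max\{r,0\}$ and consider the nonlinearity
\begin{align}
\label{Eqn:Nonl}
f(r):=\zeta\,r+\eta\,(r-\theta)_+\qquad\text{with}\qquad \zeta\geq0\,,\quad\eta>0\,,\quad\theta>0\,.
\end{align}
The shape constraint is expressed by the closed convex cone
\begin{align*}
\calU:=\big\{u\in\Lsp^2(\Rset)\;:\;\text{$u$ is even, nonnegative, and nonincreasing on $(0,\infty)$}\big\}\,,
\end{align*}
where functions that agree almost everywhere are identified. Moreover, $\chi_\xi$ is the indicator function of $[-\xi,\xi]$ and $a^{\ast n}$ is the convolution of $n$ copies of $a$.

\begin{assumption}[admissible kernels]
\label{Ass:Kernel}
The kernel $a\in\calU$ has integral $1$ and is strictly decreasing on $(0,\infty)$.
\end{assumption}

This is weaker than the hypothesis in \cite{HM21}, where $a$ is differentiable with $a'(x)<0$ for $x>0$.

\begin{mresult}[unimodal eigenfunctions and their limits]
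\label{Res:Main}
Let $f$ be given by \eqref{Eqn:Nonl} and let $a$ satisfy Assumption \ref{Ass:Kernel}.
\begin{enumerate}
\item For every $\zeta<\si<\zeta+\eta$, equation \eqref{Eqn:EV} has exactly one solution $u_\si\in\calU\setminus\{0\}$.
\item At the ends of this range, the following holds.
\begin{enumerate}
\item Let $a$ be continuous and $\si\searrow\zeta$. If $\zeta=0$, then $u_\si\to\theta\,a/a(0)$ uniformly. If $\zeta>0$, then $u_\si\to\theta$ locally uniformly when $\sum_{n\geq1}a^{\ast n}(0)$ diverges, whereas $\liminf u_\si(0)>\theta$ when this series converges.
\item We have $\norm{u_\si}_2\to\infty$ as $\si\nearrow\zeta+\eta$.
\end{enumerate}
\end{enumerate}
\end{mresult}

The first part is the theorem of Herrmann and Matthies. The second part is a rigorous counterpart of the limit behavior that they derive formally, and it shows that their prediction for $\zeta>0$ does require a condition on the tails of $a$.

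\paragraph{Proof strategy and outline}

As in \cite{HM21}, a geometric series absorbs the linear part of $f$ into the kernel. This turns \eqref{Eqn:EV} into the threshold problem
\begin{align}
\label{Eqn:TP}
u=b\ast(u-\theta)_+\qquad\text{with}\qquad \norm{b}_1>1\,.
\end{align}
From here on we work with one fixed equation, and there is no cut-off parameter to adjust.

For existence, we maximize a quadratic form over the elements of $\calU$ with mass at most one. The shape constraint supplies the compactness, and one test function shows that the maximizer yields a solution. Optimization within this cone has been used for lattice waves in \cite{Her10}.

For uniqueness, we differentiate \eqref{Eqn:TP} and fold the result onto the half-line, as in \cite{BDF13,HM21}. We then compare two solutions directly: the quotient of their derivatives turns out to annihilate a nonnegative double integral. This one identity shows both that the two solutions cross the level $\theta$ at the same point and that they coincide. It is an instance of the classical Picone identity, or ground state representation. Nonlocal versions appear in \cite{FS08} and, for odd functions and the fractional Laplacian, in \cite[Lemma 3.1]{FW23}.

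We solve \eqref{Eqn:TP} in \S\ref{sect:thr} and deduce the first part of Main Result \ref{Res:Main} in \S\ref{sect:non}. The appendix is needed only for the second part.

\section{Threshold problem with unimodal kernel}\label{sect:thr}

Throughout this section, $\theta>0$ and a kernel $b\in\calU\cap\Lsp^1(\Rset)$ are fixed. We begin with some well-known facts, the first of which goes back to Wintner.

\begin{lemma}[convolution of unimodal functions]
\label{Lem:Conv}
For any $w\in\calU$, the function $b\ast w$ belongs to $\calU$, is continuous, and satisfies
\begin{align}
\label{Eqn:Bounds}
(b\ast w)(x)\leq\min\Big\{\norm{b}_2\norm{w}_2\,,\;\frac{\norm{b}_1\norm{w}_1}{2\abs{x}}\Big\}\,.
\end{align}
\end{lemma}

\begin{proof}
By the layer cake formula, $b$ and $w$ are superpositions of the functions $\chi_\xi$ with nonnegative weights. Each $\chi_{\xi_1}\ast\chi_{\xi_2}$ is an even trapezoid, and together with Young's inequality this gives $b\ast w\in\calU$. Continuity and the first bound hold for the convolution of any two $\Lsp^2$-functions. The second bound follows from $2\abs{x}\,(b\ast w)(x)\leq\norm{b\ast w}_1$.
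\end{proof}

\paragraph{Existence result}

We set
\begin{align}
\label{Eqn:Energy}
\calE(\varrho):=\skp{\varrho}{b\ast\varrho}-\norm{\varrho}_2^2\,,\qquad
\calC:=\big\{\varrho\in\calU\;:\;\norm{\varrho}_1\leq1\big\}\,,\qquad
m:=\sup_{\calC}\,\calE\,.
\end{align}
The set $\calC$ is convex and, by Fatou's lemma, closed in $\Lsp^2(\Rset)$. It is therefore weakly closed.

\begin{proposition}[solutions from maximizers]
\label{Prop:Ex}
Suppose $\norm{b}_1>1$. Then $m$ is positive and attained at some $\varrho\in\calC$ with $\norm{\varrho}_1=1$. Moreover,
\begin{align}
\label{Eqn:Formula}
u:=\frac{\theta}{m}\,b\ast\varrho\qquad\text{satisfies}\qquad (u-\theta)_+=\frac{\theta}{m}\,\varrho
\end{align}
and is hence a solution of \eqref{Eqn:TP} in $\calU\setminus\{0\}$.
\end{proposition}

\begin{proof}
\step{Maximizer}%
We have $m>0$ because
\begin{align*}
\frac{\calE(\chi_\xi)}{2\xi}=\int_\Rset b(x)\Big(1-\frac{\abs{x}}{2\xi}\Big)_+\dint{x}-1
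\;\;\xrightarrow{\;\xi\to\infty\;}\;\;\norm{b}_1-1>0\,.
\end{align*}
By \eqref{Eqn:Bounds}, the estimate $\calE(\varrho)\leq\norm{b}_2\norm{\varrho}_2-\norm{\varrho}_2^2$ holds on $\calC$. Thus $m$ is finite, and some maximizing sequence $(\varrho_n)$ converges weakly in $\Lsp^2(\Rset)$ to a limit $\varrho\in\calC$. Since $b\in\Lsp^2(\Rset)$, we get $b\ast\varrho_n\to b\ast\varrho$ pointwise. The convergence also holds in $\Lsp^2(\Rset)$, as \eqref{Eqn:Bounds} provides the majorant $C\min\{1,1/\abs{x}\}$. Weak lower semicontinuity of the norm now gives $\calE(\varrho)=m$, and the homogeneity of $\calE$ forces $\norm{\varrho}_1=1$.

\step{Euler-Lagrange equation}%
For $\varphi\in\calU\cap\Lsp^1(\Rset)$ and $t\geq0$, homogeneity yields the inequality $\calE(\varrho+t\varphi)\leq m\,(1+t\norm{\varphi}_1)^2$, with equality at $t=0$. With $g:=b\ast\varrho-m$, we obtain by differentiating at $t=0$ and by \eqref{Eqn:Energy}, respectively,
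\begin{align*}
\int_\Rset(g-\varrho)\,\varphi\dint{x}\leq0\,,\qquad\quad
\int_\Rset(g-\varrho)\,\varrho\dint{x}=\calE(\varrho)-m=0\,.
\end{align*}
Lemma \ref{Lem:Conv} permits the choice $\varphi=g_+$. Since $(g_+-g)(g_+-\varrho)=-(g_+-g)\,\varrho\leq0$, we find
\begin{align*}
\int_\Rset(g_+-\varrho)^2\dint{x}\leq\int_\Rset(g-\varrho)(g_+-\varrho)\dint{x}\leq0\,.
\end{align*}
Hence $\varrho=(b\ast\varrho-m)_+$, which is \eqref{Eqn:Formula}.
\end{proof}

\paragraph{Uniqueness result}

For an odd function $v\in\Lsp^2(\Rset)$ and $x>0$ we have
\begin{align*}
(b\ast v)(x)=\int_0^\infty k(x,y)\,v(y)\dint{y}\,,\qquad k(x,y):=b(x-y)-b(x+y)\,.
\end{align*}
The kernel $k$ is symmetric and nonnegative on $(0,\infty)^2$. If $b$ is strictly decreasing on $(0,\infty)$, then $k(x,y)>0$ for all $x\neq y$.

\begin{proposition}[comparison of two solutions]
\label{Prop:Uni}
If $b$ is strictly decreasing on $(0,\infty)$, then \eqref{Eqn:TP} has at most one solution in $\calU\setminus\{0\}$.
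\end{proposition}

\begin{proof}
\step{Equation for the derivative}%
Let $u$ be such a solution and $w:=(u-\theta)_+\in\calU$. Then $u=b\ast w$ is continuous and $w\neq0$, so $\{u>\theta\}=(-\xi,\xi)$ for some $0<\xi<\infty$. As $w$ is bounded and unimodal, $w'$ is a finite measure, and therefore $u'=b\ast w'$ lies in $\Lsp^2(\Rset)$. Consequently,
\begin{align*}
v:=-w'=-\chi_\xi\,u'=\chi_\xi\,(b\ast v)
\end{align*}
is a nontrivial odd $\Lsp^2$-function. It is nonnegative on $(0,\infty)$ and has a representative that is continuous on $(0,\xi)$ and satisfies
\begin{align}
\label{Eqn:Der}
v(x)=\int_0^\infty k(x,y)\,v(y)\dint{y}\quad\text{for}\quad 0<x<\xi\,,\qquad\quad v(x)=0\quad\text{for}\quad x\geq\xi\,.
\end{align}
In particular, $v>0$ on $(0,\xi)$.

\step{Expanding a square}%
Given two solutions $u_1$ and $u_2$, we label them such that $\xi_2\leq\xi_1$ and define $q:=v_2/v_1$ on $J:=(0,\xi_1)$. Tonelli's theorem and \eqref{Eqn:Der}, applied first to $v_1$ and then to $v_2$, give
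\begin{align*}
\int_J\!\int_J k(x,y)\,v_1(x)\,v_1(y)\,q(x)^2\dint{y}\dint{x}&=\int_J v_1^2\,q^2\dint{x}=\int_J v_2^2\dint{x}\,,\\
\int_J\!\int_J k(x,y)\,v_1(x)\,v_1(y)\,q(x)\,q(y)\dint{y}\dint{x}&=\int_J v_2(x)\int_J k(x,y)\,v_2(y)\dint{y}\dint{x}=\int_J v_2^2\dint{x}\,.
\end{align*}
These integrals are finite and $k$ is symmetric, so
\begin{align}
\label{Eqn:Square}
\int_J\!\int_J k(x,y)\,v_1(x)\,v_1(y)\,\big(q(x)-q(y)\big)^2\dint{y}\dint{x}=0\,.
\end{align}
Thus $q$ equals a constant $c>0$. This implies $v_2=c\,v_1$ on $\Rset$ and, by integration, $w_2=c\,w_1$. It follows that $\xi_2=\xi_1$ and $u_2=b\ast w_2=c\,u_1$. Finally, $u_1(\xi_1)=\theta=u_2(\xi_1)$ shows $c=1$.
\end{proof}

\paragraph{Generalizations}

Although Main Result \ref{Res:Main} does not require it, Proposition \ref{Prop:Uni} remains true for every $b\in\calU\cap\Lsp^1(\Rset)$. To prove this, write $x\sim y$ for $x,y>0$ if $b$ is not constant on the interval $(\abs{x-y},\,x+y)$. This relation is symmetric and open. For fixed $x$ it is equivalent to $k(x,y)>0$, except for countably many $y$. Let $J_\xi$ be the set of all points in $(0,\xi)$ that are related to some point in $(0,\xi)$.

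If $x\sim y$ with $x\leq y<\xi$, then each $z\in[y,\xi)$ satisfies $z\sim z$ and is hence related to all nearby points. So $x$ and $y$ are joined to every point of $[y,\xi)$ by a finite chain of related points, and any two elements of $J_\xi$ are joined by such a chain in $J_\xi$. By \eqref{Eqn:Der} and continuity, a point $x\in(0,\xi)$ satisfies $v(x)>0$ precisely if $x\sim y$ for some $y$ with $v(y)>0$. The set $\{x>0:v(x)>0\}$ therefore equals $J_\xi$. As $J_{\xi_2}\subseteq J_{\xi_1}$, we obtain \eqref{Eqn:Square} with $J:=J_{\xi_1}$. Hence the continuous function $q$ takes equal values at related points and is again constant.

\section{Eigenfunctions for the bilinear nonlinearity}\label{sect:non}

It remains to bring \eqref{Eqn:EV} into the form \eqref{Eqn:TP}. The kernel below is, up to a factor, the one used in \cite{HM21}.

\begin{proposition}[existence and uniqueness of eigenfunctions]
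\label{Prop:Main}
Let $\zeta<\si<\zeta+\eta$. For $u\in\calU$, equation \eqref{Eqn:EV} is equivalent to \eqref{Eqn:TP} with
\begin{align}
\label{Eqn:Kernel}
b:=\frac{\eta}{\si}\Big(a+\frac{\zeta}{\si}\,a^{\ast2}+\frac{\zeta^2}{\si^2}\,a^{\ast3}+\dots\Big)\,,
\end{align}
and it has exactly one solution in $\calU\setminus\{0\}$.
\end{proposition}

\begin{proof}
We have $\norm{a^{\ast n}}_1=1$ and $\norm{a^{\ast n}}_2\leq\norm{a}_2$, so the series converges in $\Lsp^1(\Rset)\cap\Lsp^2(\Rset)$ with
\begin{align*}
\norm{b}_1=\frac{\eta}{\si-\zeta}>1\,.
\end{align*}
All its terms lie in $\calU$ by Lemma \ref{Lem:Conv}, and the first one is strictly decreasing on $(0,\infty)$. Hence $b$ has both properties. Equation \eqref{Eqn:EV} reads
\begin{align}
\label{Eqn:Split}
\si\,u-\zeta\,a\ast u=\eta\,a\ast(u-\theta)_+\,.
\end{align}
Convolution with $a$ has norm at most $1$ on $\Lsp^2(\Rset)$, so the operator on the left is inverted by its Neumann series, and this produces \eqref{Eqn:TP}. Propositions \ref{Prop:Ex} and \ref{Prop:Uni} now apply.
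\end{proof}

\paragraph{Comments}

This completes the proof of the first part of Main Result \ref{Res:Main}. Compared with \cite{HM21}, the identity \eqref{Eqn:Square} replaces the Krein-Rutman theorem, the refined cone, and the strict monotonicity of $\lambda_\xi$. Proposition \ref{Prop:Ex} replaces the continuity and the inversion of $\xi\mapsto\lambda_\xi$ as well as the reconstruction of $u$ from its derivative. The linear problems in \cite{HM21} remain useful for computations, since they can be solved by power iteration.

Strict monotonicity of $a$ entered only through Proposition \ref{Prop:Uni}. By the last paragraph of \S\ref{sect:thr}, Proposition \ref{Prop:Main} therefore holds for every $a\in\calU$ with integral $1$. This includes the tent kernel and the indicator kernel $\chi_{1/2}$, for which modifications of the spectral argument are sketched in \cite{HM21}.

\appendix

\section{Analysis of the limiting cases}

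We finally prove the second part of Main Result \ref{Res:Main}. We abbreviate $u=u_\si$ and keep in mind that $b$, $m$, and $\varrho$ depend on $\si$. By uniqueness, $u$ is given by \eqref{Eqn:Formula}.

\paragraph{Small eigenvalues}

Let $a$ be continuous, so that $b$ is continuous as well. Testing $\calE$ with $\chi_{L/2}/L$ and using \eqref{Eqn:Formula}, we get for any $L>0$
\begin{align}
\label{Eqn:App1}
m\geq b(L)-1/L\,,\qquad\quad \theta<u(0)\leq\theta\,b(0)/m\,.
\end{align}

\begin{proposition}[limit for $\zeta=0$]
If $\zeta=0$, then $u\to\theta\,a/a(0)$ uniformly as $\si\searrow0$.
\end{proposition}

\begin{proof}
Here $b=\eta\,a/\si$. Sending first $\si$ and then $L$ to $0$ in \eqref{Eqn:App1} gives $m/b(0)\to1$ and $u(0)\to\theta$. We now evaluate
\begin{align*}
u=\theta\,\frac{b(0)}{m}\,\frac{a\ast\varrho}{a(0)}
\end{align*}
at $x=0$ and obtain $\int_\Rset\big(a(0)-a(y)\big)\varrho(y)\dint{y}\to0$. Since $a$ is strictly decreasing on $(0,\infty)$, the mass of $\varrho$ outside any neighborhood of $0$ tends to zero. As $a$ is uniformly continuous, $a\ast\varrho\to a$ uniformly.
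\end{proof}

\begin{proposition}[dichotomy for $\zeta>0$]
Let $\zeta>0$, $\si\searrow\zeta$, and $S:=\sum_{n\geq1}a^{\ast n}(0)$. If $S=\infty$, then $u\to\theta$ locally uniformly. If $S<\infty$, then $\liminf u(0)>\theta$.
\end{proposition}

\begin{proof}
\step{Divergent series}%
We evaluate the identity $\si\,b-\zeta\,a\ast b=\eta\,a$ and equation \eqref{Eqn:Split} at $x=0$. In view of $\si>\zeta$, this gives
\begin{align*}
\zeta\int_\Rset a(y)\big(b(0)-b(y)\big)\dint{y}\leq\eta\,a(0)\,,\qquad
\zeta\int_\Rset a(y)\big(u(0)-u(y)\big)\dint{y}\leq\eta\,\big(u(0)-\theta\big)\,.
\end{align*}
With $p(L):=\zeta\int_{\abs{y}>L}a(y)\dint{y}>0$, unimodality implies
\begin{align*}
p(L)\big(b(0)-b(L)\big)\leq\eta\,a(0)\,,\qquad p(L)\big(u(0)-u(L)\big)\leq\eta\,\big(u(0)-\theta\big)\,.
\end{align*}
The first estimate and \eqref{Eqn:App1} with $L=1$ show that $b(0)-m$ stays bounded, while $S=\infty$ ensures $b(0)\to\infty$. Hence $u(0)\to\theta$, and the second estimate yields $u\to\theta$ uniformly on each interval $[-L,L]$.

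\step{Convergent series}%
Now $b\leq b_*:=(\eta/\zeta)\sum_{n\geq1}a^{\ast n}$. This series converges uniformly, so $b_*$ is bounded and vanishes at infinity. Both $b$ and $m$ increase as $\si$ decreases, and thus $m\geq m_0>0$ for all $\si$ near $\zeta$. Fixing $L$ with $b_*(L)\leq m_0/2$, we find
\begin{align*}
m_0\leq m\leq(b\ast\varrho)(0)\leq 2L\,b_*(0)\,\varrho(0)+m_0/2\,.
\end{align*}
So $\varrho(0)$ is bounded away from zero. By $m\leq b_*(0)$, the same is true for $u(0)-\theta=\theta\,\varrho(0)/m$.
\end{proof}

Both cases occur. If $M:=\int_\Rset\abs{x}\,a(x)\dint{x}$ is finite, Markov's inequality puts at least half of the mass of $a^{\ast n}$ into $[-2nM,\,2nM]$, so $a^{\ast n}(0)\geq1/(8nM)$ and $S=\infty$. On the other hand, the stable density with Fourier transform $\exp(-\abs{\kappa}^{1/2})$ is smooth and a mixture of centered Gaussians, see \cite[Chapter VI]{Fel71}. It is therefore admissible, also in the sense of \cite{HM21}, but $a^{\ast n}(0)=n^{-2}a(0)$ gives $S<\infty$.

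\paragraph{Large eigenvalues}

At the other end of the range, no continuity of $a$ is needed.

\begin{proposition}[lower bounds]
For all $\zeta<\si<\zeta+\eta$ we have
\begin{align*}
u(0)\geq\frac{\eta\,\theta}{\zeta+\eta-\si}\,,\qquad\quad
\norm{u}_2\geq\frac{\si\,u(0)}{(\zeta+\eta)\,\norm{a}_2}\,,
\end{align*}
and hence $\norm{u}_2\to\infty$ as $\si\nearrow\zeta+\eta$.
\end{proposition}

\begin{proof}
Equation \eqref{Eqn:TP} implies $u(0)\leq\norm{b}_1\big(u(0)-\theta\big)$ with $\norm{b}_1=\eta/(\si-\zeta)$, which is the first bound. The second one follows from \eqref{Eqn:EV}, the Cauchy-Schwarz inequality, and $0\leq f(u)\leq(\zeta+\eta)\,u$.
\end{proof}

\end{document}
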